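\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newcommand{\F}{\mathbb F}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Perf}{\operatorname{PerfMatch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\T}{{\mathsf T}}

\title{All Pfaffian Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{All Pfaffian Numbers}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A graph has Pfaffian number \(k\) if its perfect-matching polynomial is a
linear combination of \(k\) Pfaffians and of no fewer.
In 2009, Norine showed that the values \(2\), \(3\) and \(5\) are
impossible. In 2011, Miranda and Lucchesi found the value \(6\) and
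conjectured that every even integer from \(4\) on occurs. In 2026, Pant and
Singh found the odd value \(13\) and asked whether there are infinitely many
odd values. We prove that every positive integer other than \(2\), \(3\) and
\(5\) is the Pfaffian number of a bipartite matching-covered graph of
maximum degree at most three. We also construct, for every \(g\), a graph of
genus \(g\) with Pfaffian number \(4^g\). Hence the bound of
Galluccio--Loebl and Tesler is optimal in every genus.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, graphs are finite and simple, and \([n]=\{1,\ldots,n\}\). Let
\(G\) be a graph with vertex set \([2n]\), and let \(\mathcal M(G)\) be its
set of perfect matchings. With one variable \(x_e\) for each edge \(e\), the
\emph{perfect-matching polynomial} of \(G\) is
\[
\Perf(G)=\sum_{M\in\mathcal M(G)}\prod_{e\in M}x_e.
\]
Evaluating it is \(\#P\)-hard, already for bipartite graphs with all
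variables equal to \(1\)~\cite{valiant}. A signed version, however, is easy
to evaluate. Given an orientation \(D\) of \(G\), let \(A_D\) be the
skew-symmetric matrix that has \(x_e\) in position \((i,j)\) and \(-x_e\) in
position \((j,i)\) for each edge \(e\) directed from \(i\) to \(j\), and
zeros elsewhere. Its Pfaffian is
\[
\Pf(A_D)=\sum_{M\in\mathcal M(G)}\sgn_D(M)\prod_{e\in M}x_e,
\]
where \(\sgn_D(M)\) is the sign of the permutation
\(u_1v_1\cdots u_nv_n\) that lists the edges of \(M\), each from its tail
\(u_i\) to its head \(v_i\). The graph \(G\) is \emph{\(m\)-Pfaffian} if
\[
\Perf(G)=\sum_{r=1}^{m}c_r\Pf(A_{D_r})
\]
for some orientations \(D_1,\ldots,D_m\) and real numbers
\(c_1,\ldots,c_m\). We call such an identity a \emph{representation} with
\(m\) terms. The least possible \(m\ge1\) is the \emph{Pfaffian number}
\(\pf(G)\), and \(G\) is \emph{Pfaffian} when \(\pf(G)=1\).

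Planar graphs are Pfaffian by a theorem of Kasteleyn~\cite{kasteleyn}. More
generally, Galluccio and Loebl~\cite{galluccio} and Tesler~\cite{tesler}
proved that a graph embeddable in the orientable surface of genus \(g\)
satisfies
\begin{equation}
\pf(G)\le4^g.
\label{eq:genus-bound}
\end{equation}

Norine~\cite{norine} showed that \(3\)-Pfaffian graphs are Pfaffian and that
\(5\)-Pfaffian graphs are \(4\)-Pfaffian. So no graph has Pfaffian number
\(2\), \(3\) or \(5\), and he conjectured that only powers of four occur.
Miranda and Lucchesi~\cite{miranda} refuted this with a graph of Pfaffian
number \(6\). They made three conjectures of their own, which we quote as
they are reported in~\cite{pantexp,pantodd}.
\begin{enumerate}
\item[(a)] No odd integer greater than \(1\) is a Pfaffian number.
\item[(b)] Every even integer \(k\ge4\) is a Pfaffian number.
\item[(c)] If \(\pf(G)\) is even, then every coefficient in a minimum
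representation of \(G\) has magnitude \(1/2\).
\end{enumerate}
The signature matrices of graphs with Pfaffian number \(6\) were later
described by Costa Mo\c{c}o, Miranda, and Nunes da Silva~\cite{moco}.

Junchaya, Miranda, and Lucchesi~\cite{junchaya} proved that Pfaffian numbers
are unbounded, and Pant and Singh~\cite{pantexp} gave graphs of genus \(g\)
with Pfaffian number at least \((8/3)^g\). Neither result yields exact
values. The work closest to ours is that of Pant and Singh~\cite{pantodd},
who disproved~(a) by showing that \(\pf(K_{3,3}\sqcup K_{3,3})=13\). They
report that Miranda and Nunes da Silva found the same value independently.
They ask whether \(7\), \(9\) and \(11\) are Pfaffian numbers, and whether
infinitely many odd integers are. Our main result determines the whole set
of Pfaffian numbers. A graph is \emph{matching-covered} if it is connected
and each of its edges lies in some perfect matching.

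\begin{theorem}
\label{thm:main}
A positive integer \(k\) is the Pfaffian number of a graph if and only if
\(k\notin\{2,3,5\}\). Each such \(k\) is attained by a bipartite
matching-covered graph with maximum degree at most three and fewer than
\(8k^4\) vertices.
\end{theorem}

This answers both questions of Pant and Singh and proves conjecture~(b).
The construction also disproves conjecture~(c). For every even \(k\ge8\),
our graph of Pfaffian number \(k\) has a minimum representation with a
coefficient of magnitude \((k-5)/2\).

The same graphs close the gap between \((8/3)^g\) and \(4^g\). Loebl and
Masbaum~\cite{loebl} proved that \(4^g\) Pfaffians are needed for the Ising
partition function of a graph of genus \(g\), within a restricted class of
orientations of an auxiliary graph. The next theorem concerns perfect
matchings and allows all orientations.

\begin{theorem}
\label{thm:genus}
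For every \(g\ge1\), there is a bipartite matching-covered graph
\(\widetilde G_g\) of orientable genus \(g\) with
\(\pf(\widetilde G_g)=4^g\).
\end{theorem}

\begin{proof}
Take \(g\) disjoint copies of the bipartite matching-covered graph
\(G_{4,h}\) defined in Section~\ref{subsec:graphs}, with \(h=4^g\). Fix an
edge \(uv\) of \(G_{4,h}\), and let \(u_\alpha v_\alpha\) be this edge in
the \(\alpha\)-th copy. Much as in~\cite{pantodd}, we join consecutive
copies by the two edges \(u_\alpha v_{\alpha+1}\) and
\(u_{\alpha+1}v_\alpha\). The resulting graph \(\widetilde G_g\) is
connected and bipartite. Each old edge lies in a perfect matching of the
disjoint union. Some such matching contains both \(u_\alpha v_\alpha\) and
\(u_{\alpha+1}v_{\alpha+1}\), and these can be traded for the two new edges.
Hence \(\widetilde G_g\) is matching-covered.

Setting the variables of the new edges to zero turns a representation of
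\(\widetilde G_g\) into one of the disjoint union. Therefore
\(\pf(\widetilde G_g)\ge4^g\) by Theorem~\ref{thm:lower-bound} below.
Appendix~\ref{app:genus} embeds \(\widetilde G_g\) in the orientable surface
of genus \(g\). By \eqref{eq:genus-bound}, its Pfaffian number is exactly
\(4^g\) and its genus is exactly \(g\).
\qed
\end{proof}

Section~\ref{sec:preliminaries} defines our graphs and attaches a
\(k\times k\) sign matrix \(F_k\) to each of them. In
Section~\ref{sec:upper-bound}, a decomposition of \(F_k\) gives a
representation with \(k\) terms. In Section~\ref{sec:lower-bound}, we show
that no representation has fewer terms than the rank of \(F_k\). Three
routine verifications are left to the appendix.

\section{Preliminaries}
\label{sec:preliminaries}

In our graphs, perfect matchings correspond to pairs of disjoint directed
paths. We first restate the definition of the Pfaffian number in terms of
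such pairs, and then give the construction.

\subsection{Bipartite graphs and signed determinants}

The symbol \(\circ\) denotes the entrywise product of vectors or matrices.
We write \(\mathbf1\) for an all-ones vector, \(J\) for an all-ones matrix,
and \(I\) for an identity matrix.

Let \(G\) be bipartite with two colour classes of size \(n\). Let \(B_G\) be
the \(n\times n\) matrix, with rows indexed by one class and columns by the
other, whose \((u,v)\)-entry is \(x_{uv}\) if \(uv\) is an edge and \(0\)
otherwise. Then \(\Perf(G)=\per(B_G)\). An orientation \(D\) amounts to a
choice of sign \(S_{uv}\) for each edge, and
\(\Pf(A_D)=\pm\det(S\circ B_G)\); see \cite[Lemma~2.1]{pantexp}. This gives
the following standard reformulation.

\begin{lemma}
\label{lem:determinants}
Up to the signs of the coefficients, the representations of \(G\) with \(m\)
terms are the identities
\[
\per(B_G)=\sum_{r=1}^{m}c_r\det(S_r\circ B_G),
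\qquad S_r\in\{\pm1\}^{n\times n},\quad c_r\in\mathbb R.
\]
\end{lemma}

\subsection{Networks and linkages}

A \emph{network} is a finite acyclic digraph \(N\) without parallel arcs,
together with four distinct vertices: two \emph{sources} \(s_1,s_2\), which
no arc enters, and two \emph{sinks} \(t_1,t_2\), which no arc leaves. The
remaining vertices are \emph{inner}. Paths are always directed, and
\emph{disjoint} means vertex-disjoint. A \emph{linkage} \(L\) is a pair of
disjoint paths from the sources to the sinks. We put \(\sgn(L)=1\) if \(L\)
joins \(s_1\) to \(t_1\), and \(\sgn(L)=-1\) if it joins \(s_1\) to \(t_2\).

The bipartite graph \(G(N)\) has a vertex \(v^+\) for each vertex \(v\) that
is not a sink, and a vertex \(v^-\) for each vertex \(v\) that is not a
source. Its edges are \(u^+v^-\) for each arc \(u\to v\), and \(v^+v^-\) for
each inner vertex \(v\).

An \emph{\(m\)-labelling} of a digraph assigns a vector
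\(\ell(e)\in\{\pm1\}^m\) to each arc \(e\). The \emph{label} \(\ell(X)\) of
a path, or of a pair of disjoint paths, is the entrywise product of the
labels of its arcs.

\begin{lemma}
\label{lem:linkages}
Let \(N_1,\ldots,N_g\) be networks. The graph
\(G(N_1)\sqcup\cdots\sqcup G(N_g)\) is \(m\)-Pfaffian if and only if there
are \(c\in\mathbb R^m\) and \(m\)-labellings \(\ell_\alpha\) of
\(N_\alpha\), for \(\alpha\in[g]\), such that
\begin{equation}
c^\T\bigl(\ell_1(L_1)\circ\cdots\circ\ell_g(L_g)\bigr)
=\sgn(L_1)\cdots\sgn(L_g)
\label{eq:linkage-identity}
\end{equation}
for all linkages \(L_1,\ldots,L_g\) of \(N_1,\ldots,N_g\), respectively. In
that case the graph has a representation with coefficients
\(\pm c_1,\ldots,\pm c_m\).
\end{lemma}

Behind this lemma is the classical relation between determinants and
disjoint paths, due to Lindstr\"om~\cite{lindstrom} and to Gessel and
Viennot~\cite{gessel}. Appendix~\ref{app:linkages} contains a proof.

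\subsection{The graphs \(G_{k,h}\)}
\label{subsec:graphs}

For \(k\ge2\) and \(h\ge1\), put \(w=2h\binom k2\). The directed grid
\(\Gamma=\Gamma_{k,h}\) has the vertices \((p,x)\) with \emph{row}
\(p\in[2k]\) and \emph{column} \(x\in\{0,\ldots,w\}\). It has the following
arcs, shown in Figure~\ref{fig:grid}.
\begin{enumerate}
\item[(i)] \emph{Row arcs} \((p,x)\to(p,x+1)\), for all \(p\) and all
\(x<w\).
\item[(ii)] \emph{Down arcs} \((p,x)\to(p+1,x)\), for \(p<2k\) and \(x\)
zero or odd, with the single exception of \((k,0)\to(k+1,0)\).
\item[(iii)] \emph{Up arcs} \((p+1,x)\to(p,x)\), for \(p<2k\) and \(x\)
positive and even.
\end{enumerate}
Let \(s_1=(1,0)\) and \(s_2=(k+1,0)\). A \emph{routing} is a pair of
disjoint paths in \(\Gamma\) that start at \(s_1\) and \(s_2\) and end in
column \(w\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=-0.8cm,>=Stealth,
vertex/.style={circle,draw,fill=white,inner sep=1.3pt}]
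\foreach \p in {1,...,4}{
  \foreach \x in {0,...,4}{\node[vertex] (v\p\x) at (\x,\p) {};}
  \foreach \x/\y in {0/1,1/2,2/3,3/4}{\draw[->] (v\p\x)--(v\p\y);}
}
\foreach \p/\q in {1/2,2/3,3/4}{
  \foreach \x in {1,3}{\draw[->] (v\p\x)--(v\q\x);}
  \foreach \x in {2,4}{\draw[->] (v\q\x)--(v\p\x);}
}
\draw[->] (v10)--(v20);
\draw[->] (v30)--(v40);
\node[left] at (v10) {$s_1$};
\node[left] at (v30) {$s_2$};
\end{tikzpicture}
\caption{The grid \(\Gamma_{2,2}\).}
\label{fig:grid}
\end{figure}

From now on \(k\ge4\). Define a permutation \(\pi\) of \([k]\) by
\[
\bigl(\pi(1),\ldots,\pi(k)\bigr)
=(k-3,\;k,\;k-1,\;k-2,\;k-4,\;k-5,\;\ldots,\;1).
\]
Thus \(\pi(i)=k+1-i\) for \(i\ge5\), and the list is \((1,4,3,2)\) when
\(k=4\). Let \(\Gamma'\) be a second copy of \(\Gamma\), with vertices
\((p,x)'\), in which every arc is reversed. The network \(N_{k,h}\) consists
of \(\Gamma\), \(\Gamma'\) and, for each \(i\in[k]\), the two arcs
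\[
(2i-1,w)\to(2\pi(i)-1,w)',
\qquad
(2i,w)\to(2\pi(i),w)'.
\]
We call them the \emph{odd} and the \emph{even connector of type \(i\)}. The
sources are \(s_1,s_2\), and the sinks are \(t_1=(1,0)'\) and
\(t_2=(k+1,0)'\). Finally, let
\[
G_{k,h}=G(N_{k,h}).
\]

\begin{lemma}
\label{lem:matching-covered}
The graph \(G_{k,h}\) is bipartite and matching-covered. It has maximum
degree three and \(8k(w+1)-4\) vertices.
\end{lemma}

We check this in Appendix~\ref{app:matching-covered}.

\subsection{The matrix formulation}

Let \(F_k\) be the \(k\times k\) matrix with \(F_k(i,j)=-1\) if
\((i-j)(\pi(i)-\pi(j))<0\), and \(F_k(i,j)=1\) otherwise. The only pairs
\(i<j\) with \(\pi(i)<\pi(j)\) are \((1,2)\), \((1,3)\) and \((1,4)\). With
diagonal blocks of sizes \(4\) and \(k-4\), we therefore have
\begin{equation}
F_k=\begin{pmatrix}H&-J\\-J&\;2I-J\end{pmatrix},
\qquad
H=\begin{pmatrix}
1&1&1&1\\
1&1&-1&-1\\
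1&-1&1&-1\\
1&-1&-1&1
\end{pmatrix}.
\label{eq:matrix}
\end{equation}

\begin{lemma}
\label{lem:sign}
Every linkage \(L\) of \(N_{k,h}\) contains exactly two connectors. If their
types are \(i\) and \(j\), possibly equal, then \(\sgn(L)=F_k(i,j)\).
\end{lemma}

\begin{proof}
We first show that, in any routing, the path from \(s_1\) ends above the
path from \(s_2\), that is, in a row of smaller index. Each of the two paths
meets each column in a nonempty interval of rows, and the two intervals are
disjoint. In column \(0\), the interval of the first path is the upper one.
If this holds in column \(x\), then the first path enters column \(x+1\)
above the second, so it holds in column \(x+1\) as well.

No arc leads from \(\Gamma'\) to \(\Gamma\). Hence \(L\) consists of a
routing in \(\Gamma\), two connectors, and a reversed routing in
\(\Gamma'\). By the first paragraph, the path from \(s_1\) uses the
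connector with the upper tail, and the path to \(t_1\) uses the connector
with the upper head. So \(\sgn(L)=1\) precisely when the heads of the two
connectors are in the same order as their tails. This is always so if
\(i=j\). If \(i\ne j\), it is so precisely when
\((i-j)(\pi(i)-\pi(j))>0\).
\qed
\end{proof}

\section{The upper bound}
\label{sec:upper-bound}

By Lemma~\ref{lem:sign}, it is enough to write \(F_k\) as a linear
combination of \(k\) matrices \(zz^\T\) with \(z\in\{\pm1\}^k\).
Table~\ref{tab:certificate} lists the coefficients \(c_r\) and the vectors
\(z_r\) that we use.

\begin{table}[ht]
\centering
\caption{The \(k\) pairs \((c_r,z_r)\).}
\label{tab:certificate}
\small
\setlength{\tabcolsep}{6pt}
\begin{tabular}{cccl}
\toprule
\(r\) & \(c_r\) & first four entries of \(z_r\) & other entries of \(z_r\)\\
\midrule
\(1\) & \(1/2\) & \((-1,-1,+1,-1)\) & all \(+1\)\\
\(2\) & \(1/2\) & \((-1,+1,-1,-1)\) & all \(+1\)\\
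\(3\) & \(-1/2\) & \((-1,+1,+1,+1)\) & all \(+1\)\\
\(4\) & \((5-k)/2\) & \((+1,+1,+1,-1)\) & all \(+1\)\\
\(5,\ldots,k\) & \(1/2\) & \((+1,+1,+1,-1)\) & \(-1\) in position \(r\), else \(+1\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Upper bound]
\label{thm:upper-bound}
For all \(k\ge4\) and \(h\ge1\), the graph \(G_{k,h}\) has a representation
with \(k\) terms. One coefficient has magnitude \(|k-5|/2\), and the others
have magnitude \(1/2\).
\end{theorem}

\begin{proof}
We claim that
\begin{equation}
F_k=\sum_{r=1}^{k}c_r\,z_rz_r^\T.
\label{eq:decomposition}
\end{equation}
Let \(e_1,\ldots,e_k\) be the standard basis of \(\mathbb R^k\), and put
\(e=\sum_{r\ge5}e_r\). Since \(z_r=z_4-2e_r\) for \(r\ge5\), the right-hand
side of \eqref{eq:decomposition} equals
\begin{equation}
\tfrac12\bigl(z_1z_1^\T+z_2z_2^\T-z_3z_3^\T+z_4z_4^\T\bigr)
-z_4e^\T-ez_4^\T+2\sum_{r\ge5}e_re_r^\T.
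\label{eq:expanded}
\end{equation}
Let \(a_r\) be the column vector of the first four entries of \(z_r\). From
the table,
\[
a_1a_1^\T+a_2a_2^\T-a_3a_3^\T+a_4a_4^\T=2H,
\qquad
a_1+a_2-a_3-a_4=-2\cdot\mathbf1.
\]
So the upper left block of the symmetric matrix \eqref{eq:expanded} is
\(H\). Its upper right block is
\(\frac12(a_1+a_2-a_3-a_4)\mathbf1^\T=-J\), and its lower right block is
\(J-2J+2I=2I-J\). Comparison with \eqref{eq:matrix} proves the claim.

Now label both connectors of type \(i\) with \((z_1(i),\ldots,z_k(i))\), and
label all other arcs of \(N_{k,h}\) with \(\mathbf1\). If a linkage \(L\)
has connectors of types \(i\) and \(j\), then \eqref{eq:decomposition} and
Lemma~\ref{lem:sign} give
\[
c^\T\ell(L)=\sum_{r=1}^{k}c_r\,z_r(i)z_r(j)=F_k(i,j)=\sgn(L).
\]
The theorem follows from Lemma~\ref{lem:linkages} with \(g=1\).
\qed
\end{proof}

\section{The lower bound}
\label{sec:lower-bound}

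An arbitrary representation may put nontrivial labels on every arc of the
two grids. We show that, when the grids are long enough, one can still
select \(k^2\) linkages whose signs form the matrix \(F_k\) and whose labels
factor into a row part and a column part. A rank computation then finishes
the proof.

Two ingredients have earlier relatives. The search for paths with cancelling
labels is in the spirit of Thomassen's theorem that a large wall contains a
wall whose subdivided edges all have length divisible by a given
integer~\cite{thomassen}, and of its version for group
labels~\cite{ulmer}. Ranks of products of sign vectors were used to bound
Pfaffian numbers by Junchaya, Miranda, and Lucchesi~\cite{junchaya}. None of
these results is needed below.

\subsection{Exchanging two rows}

In this subsection and the next, \(m<h\). We first show that two paths can
exchange adjacent rows without changing the product of their labels. The two
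paths need not be disjoint.

\begin{lemma}
\label{lem:exchange}
Let \(\ell\) be an \(m\)-labelling of \(\Gamma\). Let \(a\in[2k-1]\), and
let \(x\) be even with \(0\le x\le w-2h\). Write \(R_p\) for the path along
row \(p\) from column \(x\) to column \(x+2h\). There are a path \(P\) from
\((a,x)\) to \((a+1,x+2h)\) and a path \(Q\) from \((a+1,x)\) to
\((a,x+2h)\), both within rows \(a\) and \(a+1\) and both starting with a
row arc, such that
\[
\ell(P)\circ\ell(Q)=\ell(R_a)\circ\ell(R_{a+1}).
\]
\end{lemma}

\begin{proof}
For \(\nu\in[h]\), the \emph{\(\nu\)-th cell} is the square formed by rows
\(a,a+1\) and columns \(x+2\nu-1,x+2\nu\). Its four arcs are a top row arc
\(\mathsf t_\nu\), a bottom row arc \(\mathsf b_\nu\), a down arc
\(\mathsf d_\nu\) on the left, and an up arc \(\mathsf u_\nu\) on the right.
Put
\[
\kappa_\nu=\ell(\mathsf t_\nu)\circ\ell(\mathsf b_\nu)\circ
\ell(\mathsf d_\nu)\circ\ell(\mathsf u_\nu).
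\]
The group \((\{\pm1\}^m,\circ)\) is an \(m\)-dimensional vector space over
\(\F_2\). As \(h>m\), there is a nonempty set \(Z\subseteq[h]\) such that
the product of the \(\kappa_\nu\) with \(\nu\in Z\) is \(\mathbf1\). Let
\(\mu\) be the largest element of \(Z\).

The path \(P\) starts along row \(a\). In each cell
\(\nu\in Z\setminus\{\mu\}\), it takes the detour
\(\mathsf d_\nu,\mathsf b_\nu,\mathsf u_\nu\) instead of \(\mathsf t_\nu\).
In cell \(\mu\), it takes \(\mathsf d_\mu\), and from there it stays in row
\(a+1\). The path \(Q\) follows row \(a+1\) until it has traversed
\(\mathsf b_\mu\). It then takes \(\mathsf u_\mu\) and stays in row \(a\).

In each cell \(\nu\in Z\), including \(\mu\), the paths \(P\) and \(Q\)
together use \(\mathsf d_\nu\) and \(\mathsf u_\nu\) once, \(\mathsf b_\nu\)
twice, and \(\mathsf t_\nu\) not at all. The paths \(R_a\) and \(R_{a+1}\)
use \(\mathsf t_\nu\) and \(\mathsf b_\nu\) once each. Outside these cells,
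the two pairs use the same arcs, once each. Consequently
\(\ell(P)\circ\ell(Q)\circ\ell(R_a)\circ\ell(R_{a+1})\) is the product of
the \(\kappa_\nu\) with \(\nu\in Z\), which is \(\mathbf1\).
\qed
\end{proof}

\subsection{From linkages to matrices}

By repeating the exchange, we interleave the rows fed by \(s_1\) with the
rows fed by \(s_2\), while keeping the labels in product form.

\begin{lemma}
\label{lem:routings}
For every \(m\)-labelling \(\ell\) of \(\Gamma\), there are vectors
\(u_1,\ldots,u_k\) and \(v_1,\ldots,v_k\) in \(\{\pm1\}^m\) with the
following property. For all \(i,j\in[k]\), some routing has the set of ends
\(\{(2i-1,w),(2j,w)\}\) and the label \(u_i\circ v_j\).
\end{lemma}

\begin{proof}
Call a set \(A\subseteq[2k]\) \emph{good at column \(x\)} if there are
vectors \(y_1,\ldots,y_{2k}\in\{\pm1\}^m\) such that, for all \(p\in A\) and
\(q\notin A\), some pair of disjoint paths from \(\{s_1,s_2\}\) to
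\(\{(p,x),(q,x)\}\) has label \(y_p\circ y_q\). Either source may be joined
to either end. We must show that the set of odd rows is good at column
\(w\).

The set \([k]\) is good at column \(0\). Indeed, this column consists of two
disjoint paths, and we may take \(y_p\) to be the label of the subpath from
the source to \((p,0)\).

Suppose that \(A\) is good at an even column \(x\le w-2h\), with vectors
\(y_p\). Let \(\tau\) be the transposition of two consecutive rows \(a\) and
\(a+1\). We claim that \(\tau(A)\) is good at column \(x+2h\). Take \(P\),
\(Q\) and \(R_p\) from Lemma~\ref{lem:exchange}. Put \(T_a=P\),
\(T_{a+1}=Q\), and \(T_p=R_p\) for all other \(p\). Then \(T_p\) runs from
\((p,x)\) to \((\tau(p),x+2h)\). Define
\[
y'_{\tau(p)}=y_p\circ\ell(T_p)\qquad(p\in[2k]).
\]
Let \(p\in A\) and \(q\notin A\), and take disjoint paths to \((p,x)\) and
\((q,x)\) with label \(y_p\circ y_q\). They lie in columns \(0,\ldots,x\),
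whereas every \(T_p\) and every \(R_p\) leaves column \(x\) with its first
arc.
\begin{itemize}
\item If \(\{p,q\}\ne\{a,a+1\}\), then \(T_p\) and \(T_q\) have no row in
common. We extend the two paths by \(T_p\) and \(T_q\).
\item If \(\{p,q\}=\{a,a+1\}\), we extend them by \(R_p\) and \(R_q\)
instead. The set of ends is the same as for \(T_p\) and \(T_q\), and by
Lemma~\ref{lem:exchange} so is the product of the labels.
\end{itemize}
In both cases we obtain disjoint paths that end in rows \(\tau(p)\) and
\(\tau(q)\) of column \(x+2h\) and have label
\(y'_{\tau(p)}\circ y'_{\tau(q)}\). This proves the claim.

Now start from \([k]\) and, for \(i=k,k-1,\ldots,2\) in turn, move the
element \(i\) to \(2i-1\) by \(i-1\) transpositions of consecutive rows.
After \(\binom k2\) transpositions we reach the set of odd rows. By the
claim, this set is good at column \(2h\binom k2=w\).
\qed
\end{proof}

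\begin{lemma}
\label{lem:product-form}
For every \(m\)-labelling \(\ell\) of \(N_{k,h}\), there are vectors
\(U_i,V_j\in\{\pm1\}^m\) and linkages \(L_{ij}\), for \(i,j\in[k]\), such
that
\[
\ell(L_{ij})=U_i\circ V_j
\qquad\text{and}\qquad
\sgn(L_{ij})=F_k(i,j).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:routings} gives vectors \(u_i,v_j\) for \(\Gamma\). Applied
to \(\Gamma'\) with its arcs reversed, it gives vectors \(u'_i,v'_j\). Let
\(f_i\) be the odd connector of type \(i\), and let \(f'_j\) be the even
connector of type \(j\). Form \(L_{ij}\) from \(f_i\) and \(f'_j\), the
routing in \(\Gamma\) that ends in rows \(2i-1\) and \(2j\), and the
reversed routing in \(\Gamma'\) that starts in rows \(2\pi(i)-1\) and
\(2\pi(j)\). This is a linkage, and its label is \(U_i\circ V_j\), where
\[
U_i=u_i\circ\ell(f_i)\circ u'_{\pi(i)},
\qquad
V_j=v_j\circ\ell(f'_j)\circ v'_{\pi(j)}.
\]
Its sign is \(F_k(i,j)\) by Lemma~\ref{lem:sign}.
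\qed
\end{proof}

\subsection{The rank bound}

It remains to find the rank of \(F_k\). The value \(k=5\) must be
exceptional, since the coefficient \(c_4\) in Table~\ref{tab:certificate}
then vanishes. There is no other exception.

\begin{lemma}
\label{lem:rank}
If \(k\ge4\) and \(k\ne5\), then \(F_k\) is nonsingular.
\end{lemma}

\begin{proof}
Suppose that \(F_k\xi=0\), and let \(2\sigma\) be the sum of the entries of
\(\xi\). Then \(\frac12(F_k+J)\xi=\sigma\mathbf1\). By \eqref{eq:matrix},
this says that
\[
\xi_1+\xi_2+\xi_3+\xi_4=\sigma,
\qquad
\xi_1+\xi_i=\sigma\quad(i=2,3,4),
\qquad
\xi_i=\sigma\quad(i\ge5).
\]
The first four equations force \(\xi_2=\xi_3=\xi_4=0\) and
\(\xi_1=\sigma\). Adding all entries gives \(2\sigma=(k-3)\sigma\). Since
\(k\ne5\), we get \(\sigma=0\), and hence \(\xi=0\).
\qed
\end{proof}

We state the lower bound for several copies at once, as
Theorem~\ref{thm:genus} requires.

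\begin{theorem}[Lower bound]
\label{thm:lower-bound}
Let \(k\ge4\) with \(k\ne5\), let \(g\ge1\), and let \(h\ge k^g\). The
disjoint union of \(g\) copies of \(G_{k,h}\) has Pfaffian number at least
\(k^g\).
\end{theorem}

\begin{proof}
Suppose that the union is \(m\)-Pfaffian with \(m<k^g\). Take \(c\) and
\(\ell_1,\ldots,\ell_g\) from Lemma~\ref{lem:linkages}. As \(m<h\),
Lemma~\ref{lem:product-form} applies to each \(\ell_\alpha\), and gives
vectors \(U^\alpha_i,V^\alpha_j\) and linkages \(L^\alpha_{ij}\). For
\(\mathbf i,\mathbf j\in[k]^g\), we apply \eqref{eq:linkage-identity} to the
linkages \(L^\alpha_{i_\alpha j_\alpha}\) and obtain
\[
\prod_{\alpha=1}^{g}F_k(i_\alpha,j_\alpha)
=\sum_{r=1}^{m}c_r
\Bigl(\prod_{\alpha=1}^{g}U^\alpha_{i_\alpha}(r)\Bigr)
\Bigl(\prod_{\alpha=1}^{g}V^\alpha_{j_\alpha}(r)\Bigr).
\]
The left-hand side is the \((\mathbf i,\mathbf j)\)-entry of the Kronecker
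power \(F_k^{\otimes g}\). The right-hand side expresses this matrix as a
sum of \(m\) matrices of rank at most one. But \(F_k^{\otimes g}\) has rank
\(k^g>m\) by Lemma~\ref{lem:rank}, a contradiction.
\qed
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
Norine's theorem~\cite{norine} excludes \(2\), \(3\) and \(5\). A single
edge has Pfaffian number \(1\). For \(k=4\) and for \(k\ge6\),
Theorem~\ref{thm:upper-bound} and Theorem~\ref{thm:lower-bound} with \(g=1\)
give \(\pf(G_{k,k})=k\). By Lemma~\ref{lem:matching-covered}, this graph is
bipartite and matching-covered, has maximum degree three, and has
\(8k(k^3-k^2+1)-4<8k^4\) vertices.
\hfill\(\square\)

\medskip
In particular, the representation of \(G_{k,k}\) in
Theorem~\ref{thm:upper-bound} is minimum when \(k\ne5\). For even \(k\ge8\),
it has a coefficient of magnitude \((k-5)/2>1/2\), so conjecture~(c) is
false.

\section{Concluding remarks}

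Pant and Singh~\cite{pantodd} attain the value \(13\) with a cubic bipartite
matching-covered graph. Our graphs have vertices of degree two, and we do
not know which Pfaffian numbers occur among cubic bipartite matching-covered
graphs.

Our lower bound depends on long grids, so it says nothing new about the
Pfaffian number of three or more copies of \(K_{3,3}\). For the same reason,
the graphs in Theorem~\ref{thm:genus} have size exponential in \(g\). It is
natural to ask whether the value \(4^g\) is attained in genus \(g\) by
graphs of polynomial size, and how small a graph of Pfaffian number \(7\)
can be.

\appendix
\section{Omitted proofs}
\label{app:proofs}

\subsection{Linkages and signed determinants}
\label{app:linkages}

\begin{proof}[Lemma~\ref{lem:linkages}]
Consider first one network \(N\). For a linkage \(L\), let \(M(L)\) consist
of the edges \(u^+v^-\) for the arcs \(u\to v\) of \(L\), and the edges
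\(v^+v^-\) for the inner vertices \(v\) not on \(L\). This is a perfect
matching of \(G(N)\). Conversely, a perfect matching selects one arc leaving
each source and one arc entering each sink. At each inner vertex it selects
either no arc, or one entering and one leaving arc. Since \(N\) is acyclic,
the selected arcs form a linkage. So \(L\mapsto M(L)\) is a bijection.

Order the rows of \(B_{G(N)}\) as \(s_1^+,s_2^+\) followed by the inner
vertices, and the columns as \(t_1^-,t_2^-\) followed by the inner vertices
in the same order. The permutation of \(M(L)\) fixes the inner vertices not
on \(L\). The remaining indices number \(|L|\), the number of arcs of \(L\).
They form two cycles if \(\sgn(L)=1\) and one cycle if \(\sgn(L)=-1\). Hence
the permutation has sign \((-1)^{|L|}\sgn(L)\).

Now let \(G=G(N_1)\sqcup\cdots\sqcup G(N_g)\), so that \(B_G\) is block
diagonal, and consider sign matrices \(S_1,\ldots,S_m\). Negating a row of
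\(S_r\) only changes the sign of \(\det(S_r\circ B_G)\). In
Lemma~\ref{lem:determinants} we may therefore assume that
\(S_r(v^+,v^-)=1\) for all \(r\) and all inner vertices \(v\). The remaining
signs on the edges of \(G\) correspond bijectively to \(m\)-labellings
\(\ell_1,\ldots,\ell_g\), where the label of the arc \(u\to v\) has \(r\)-th
entry \(-S_r(u^+,v^-)\). These minus signs cancel the factors
\((-1)^{|L_\alpha|}\). Thus the monomial of \(M(L_1)\cup\cdots\cup M(L_g)\)
has the coefficient
\[
\sgn(L_1)\cdots\sgn(L_g)\;
c^\T\bigl(\ell_1(L_1)\circ\cdots\circ\ell_g(L_g)\bigr)
\]
in \(\sum_rc_r\det(S_r\circ B_G)\). This sum equals \(\per(B_G)\) exactly
when all these coefficients are \(1\), which is
\eqref{eq:linkage-identity}.
\qed
\end{proof}

\subsection{The graphs are matching-covered}
\label{app:matching-covered}

\begin{proof}[Lemma~\ref{lem:matching-covered}]
The network \(N_{k,h}\) has \(4k(w+1)\) vertices, all but four of them
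inner. This gives the number of vertices of \(G_{k,h}\). Its largest
in-degree and out-degree are two, so \(G_{k,h}\) has maximum degree three.
Contracting the edges \(v^+v^-\) gives the underlying graph of \(N_{k,h}\),
so \(G_{k,h}\) is connected. By the bijection in
Appendix~\ref{app:linkages}, it remains to show that every arc lies in some
linkage and that every inner vertex is avoided by some linkage.

First, for all \(p<q\) there is a routing that ends in rows \(p\) and \(q\).
\begin{itemize}
\item If \(p\le k<q\), the two paths descend column \(0\) to rows \(p\) and
\(q\).
\item If \(q\le k\), the first path descends column \(0\) to row \(p\). The
second follows row \(k+1\) to column \(2\) and climbs to row \(q\).
\item If \(p>k\), the second path descends column \(0\) to row \(q\). The
first follows row \(1\) to column \(1\) and descends to row \(p\).
\end{itemize}
In each case both paths then follow their rows to column \(w\). It follows
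that every connector lies in a linkage, and that every routing in \(\Gamma\)
and every reversed routing in \(\Gamma'\) extends to a linkage. By symmetry,
it now suffices to treat the arcs and inner vertices of \(\Gamma\), using
routings.

Let \(e\) be an arc of \(\Gamma\) with tail in row \(p\). Start at \(s_1\)
if \(p\le k\) and at \(s_2\) otherwise. Descend column \(0\) to row \(p\),
follow this row to the tail of \(e\), traverse \(e\), and follow the row of
its head to column \(w\). If \(p\le k\), this path is disjoint from the path
that descends from \(s_2\) to row \(2k\) and follows that row. If \(p>k\),
it is disjoint from row \(1\). In both cases \(e\) lies in a routing.

Finally, consider the routing along rows \(1\) and \(k+1\), and the routing
whose paths take one down arc in column \(0\) and then follow rows \(2\) and
\(k+2\). They share only the sources, so each inner vertex is avoided by one
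of them.
\qed
\end{proof}

\subsection{The genus of \(\widetilde G_g\)}
\label{app:genus}

\begin{proof}[Embedding in Theorem~\ref{thm:genus}]
We first embed \(G_{4,h}\) in the torus. Draw \(\Gamma\) in a disc as in
Figure~\ref{fig:grid}, and draw \(\Gamma'\) as its mirror image in a second
disc to the right. The two connectors of type \(i\) leave consecutive rows
and enter consecutive rows in the same order. They can therefore be drawn
side by side on an untwisted band joining the discs. Two discs joined by
four untwisted bands form a connected orientable surface of Euler
characteristic \(-2\). If this surface has genus \(\gamma\) and \(b\ge1\)
boundary components, then \(2-2\gamma-b=-2\), so \(\gamma\le1\). Hence
\(N_{4,h}\) embeds in the torus.

A vertex of \(N_{4,h}\) is entered by at most one horizontal arc, counting
connectors as horizontal, and by at most one vertical arc. So the entering
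arcs are consecutive in the cyclic order around it. Each inner vertex \(v\)
can thus be split into the edge \(v^-v^+\) without creating a crossing. This
embeds \(G_{4,h}\) in the torus.

Suppose that the first \(\alpha\) copies and the edges joining them are
embedded in the orientable surface of genus \(\alpha\). Embed the next copy
in a separate torus. Remove a small open disc beside the edge
\(u_\alpha v_\alpha\) and another beside \(u_{\alpha+1}v_{\alpha+1}\), and
connect the two holes by a tube. If two points are marked on each boundary
circle of a tube, then either pairing of the points on one circle with those
on the other can be realized by disjoint curves. So the edges
\(u_\alpha v_{\alpha+1}\) and \(u_{\alpha+1}v_\alpha\) can be drawn through
the tube without crossing. The new surface is orientable and has genus
\(\alpha+1\). By induction, \(\widetilde G_g\) embeds in the orientable
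surface of genus \(g\).
\qed
\end{proof}

\end{document}
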